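\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\def\OO{\mathcal{O}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}

\begin{document}
\begin{abstract}
Alzati and Re proved that every proper subspace $T$ of the binary forms of
degree $d$ is the direct sum of a secant space to the rational normal curve and
of spaces of partial derivatives of single forms, whose dimensions depend only
on $T$. We give a short proof of their theorem, in its full generality, which
uses no normal form of matrix pencils, no free resolution and no splitting of
vector bundles. The decomposition is obtained by repeatedly completing a basis,
and one dimension count shows that the sums are direct. The same induction
describes the associated strata of the Grassmannian.
\end{abstract}
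\title[The numerical type of a space of binary forms]{An elementary proof of the
classification of spaces of binary forms by numerical type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $U=\langle x,y\rangle\cong\C^2$ and let $T\subsetneq S^dU$ be a space of
binary forms. Its first derivatives span a space
$\partial T\subseteq S^{d-1}U$. In \cite[Theorem 1]{AR1} Alzati and Re decompose
$T$ and $\partial T$ simultaneously into blocks. One block is spanned by the
scheme in which $\PP(T)$ meets the rational normal curve, and each of the others
by the derivatives of a single form. The sizes of the blocks make up the
{\em numerical type} of $T$. Their proof applies the Kronecker normal form to
the pencil $\lambda\partial_x+\mu\partial_y:T\to\partial T$. It then excludes
some kinds of Kronecker blocks, and recognizes the two remaining kinds by two
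separate inductions. Uniqueness is also taken from Kronecker's theorem.

In this article we prove the theorem directly. Let
$\partial^{-1}T\subset S^{d+1}U$ be the space of forms with both first
derivatives in $T$. Since a closed polynomial $1$-form is exact,
\[
\dim\partial^{-1}T,\qquad \dim T,\qquad \dim\partial T
\]
are in arithmetic progression. So are the numbers $b$, $b+1$, $b+2$ of
derivatives of a binary form in three consecutive orders. Hence, if the
derivatives of some forms give bases of the first two spaces modulo their secant
parts, then the next derivatives are exactly as many as a basis of the third
requires. This lets us pass from a decomposition of $\partial^{-1}T$ to one of
$T$ just by completing a basis. The same count, read backwards, gives
uniqueness.

The ingredients have precedents. The arithmetic progression is the apolar form
of a known identity for spaces of binary forms, which underlies Iarrobino's
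invariant $\tau$, see \cite{I1}. The exact sequence by which we prove it is a
restriction of the first transvectant sequence in \cite{AR2}. The induction
imitates the construction of Jordan chains, as in \cite{F}, and repeated
integration is used for a single block in \cite[Proposition 4]{AR1}. Equivalent
numerical invariants are studied through Hilbert--Burch resolutions in
\cite{I1,I2}, and in \cite{GJM} such resolutions are dualized to describe the
module of derivatives of a set of binary forms. Our contribution is the
observation that the dimension count alone yields the whole theorem, secant part
included. Besides linear algebra, the construction uses only the Nullstellensatz
for binary forms.

Section 2 fixes the notations, and Theorem \ref{thm:1} is proved in section 3.
Sections 4 and 5 are not needed for that proof. They deduce the other two
theorems of \cite{AR1}, on the strata of the Grassmannian and on restricted
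tangent bundles.

\section{Notations.}
We work over $\C$, assume $d\geq1$ and write $n_+=\max(n,0)$. Let
$C_m\subset\PP(S^mU)$ be the image of the Veronese embedding
$\nu_m:[p]\mapsto[p^m]$ of $\PP^1=\PP(U)$. Its secant variety $Sec^{k-1}C_m$ is
the closure of the union of the spans of $k$ distinct points of $C_m$.

The graded ring $R=\C[u,v]$ acts on forms by $u=\partial_x$, $v=\partial_y$. We
put $R_m=0$ for $m<0$. The action gives a perfect pairing
$R_m\times S^mU\to\C$, whose annihilators we denote by $\perp$, and
\begin{equation}\label{eq:eval}
F\cdot(\lambda x+\mu y)^m=m!\,F(\lambda,\mu)\qquad\mbox{for }F\in R_m.
\end{equation}
For a form $f$, a subspace $T\subseteq S^dU$ and $n\geq 0$ we set
\[
\partial^n(f)=R_nf,\qquad \partial T=R_1T,\qquad
\partial^{-n}T=\{f\in S^{d+n}U\ |\ R_nf\subseteq T\}.
\]
Thus $\partial^{-n}$ is the $n$-th iterate of $\partial^{-1}$. The inclusion
$R_nf\subseteq T$ means that $T^\perp$ kills $R_nf$, so
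\begin{equation}\label{eq:perp}
\partial^{-n}T=(R_nT^\perp)^\perp.
\end{equation}
In the same way, for $0\neq H\in R_k$ the space
$K_m(H)=\{f\in S^mU\ |\ Hf=0\}$ satisfies
\begin{equation}\label{eq:K}
K_m(H)=(R_{m-k}H)^\perp,\quad\mbox{hence}\quad
\dim K_m(H)=k\ \mbox{ for }m\geq k-1.
\end{equation}
The following classical fact, which goes back to Sylvester, serves only to
translate the secant condition of Theorem \ref{thm:1} into linear algebra.

\begin{prop}\label{prop:sylv}
Let $1\leq k\leq m$ and $0\neq f\in S^mU$. Then $[f]\notin Sec^{k-1}C_m$ if and
only if the $k+1$ derivatives of order $k$ of $f$ are linearly independent.
\end{prop}
\begin{proof}
By (\ref{eq:K}) the pairs $([H],[f])$ with $Hf=0$ form a projective bundle over
$\PP(R_k)$. Its image in $\PP(S^mU)$ is therefore the closure of the union of
the spaces $\PP(K_m(H))$ for which $H$ has $k$ distinct zeros $[p_i]$. For such
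an $H$ one has $K_m(H)=\langle p_1^m,\ldots,p_k^m\rangle$, since both spaces
have annihilator $R_{m-k}H$, by (\ref{eq:eval}) and (\ref{eq:K}). So the image
is $Sec^{k-1}C_m$.
\end{proof}

\section{The decomposition of a subspace $T\subset S^dU$.}
\paragraph{\em Notation.} For a proper subspace $T\subset S^dU$, let $\PP(S_T)$
be the linear span of the scheme $\PP(T)\cap C_d$, with $S_T=0$ if this scheme
is empty. Put $a=\dim S_T-1$.

\begin{thm}[Alzati--Re]\label{thm:1}
Let $T\subsetneq S^dU$, $S=S_T$ and $r=\dim\partial T-\dim T$. Then
$\dim\partial S=\dim S$ and $r\geq0$. There are integers
$b_1\geq\cdots\geq b_r\geq0$ and non zero forms $f_i\in S^{d+b_i}U$, with
$[f_i]\notin Sec^{b_i}C_{d+b_i}$, such that
\begin{equation}\label{eq:dec}
T=S\oplus\bigoplus_{i=1}^r\partial^{b_i}(f_i),\qquad
\partial T=\partial S\oplus\bigoplus_{i=1}^r\partial^{b_i+1}(f_i).
\end{equation}
In particular $T=S$ if $r=0$. The sequence $(a,b_1,\ldots,b_r)$ depends only on
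$T$. A sequence of integers with $b_1\geq\cdots\geq b_r$ arises from some $T$ if
and only if
\begin{equation}\label{eq:adm}
a\geq-1,\qquad b_i\geq0\mbox{ for all }i,\qquad a+1+\sum_{i=1}^r(b_i+2)\leq d.
\end{equation}
\end{thm}

\begin{definition}
The sequence $(a,b_1,\ldots,b_r)$ is the {\em numerical type} of $T$.
\end{definition}

The proof takes five steps. The decomposition is constructed in the third.

\vskip2mm
\paragraph{\bf Step 1. The secant part.}
Let $H$ be the greatest common divisor of the non zero space
$T^\perp\subseteq R_d$. Put $k=\deg H\leq d$ and $K_m=K_m(H)$. Then
$T^\perp=HW$, where $W\subseteq R_{d-k}$ has no common zero on $\PP^1$. By
(\ref{eq:eval}) the scheme $\PP(T)\cap C_d$ is the divisor $H=0$ on
$C_d\cong\PP^1$, and the hyperplane defined by $F\in R_d$ contains it exactly
when $H$ divides $F$. Hence
\[
S=K_d,\qquad a+1=k.
\]
By (\ref{eq:perp}) every $\partial^{-n}T$ is again a proper subspace, with the
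same $H$. By the Nullstellensatz $R_nW=R_{d-k+n}$ for large $n$, so
\begin{equation}\label{eq:stable}
\partial^{-n}T=K_{d+n}\qquad\mbox{for large }n.
\end{equation}

\paragraph{\bf Step 2. The dimension count.}
\begin{prop}\label{prop:count}
For every $T\subseteq S^dU$ one has
$\dim\partial^{-1}T+\dim\partial T=2\dim T$.
\end{prop}
\begin{proof}
We claim that the sequence
\[
0\to\partial^{-1}T\xrightarrow{\ f\mapsto(\partial_xf,\,\partial_yf)\ }
T\oplus T\xrightarrow{\ (g,h)\mapsto\partial_yg-\partial_xh\ }\partial T\to0
\]
is exact. It is clearly a complex, exact at both ends. If
$\partial_yg=\partial_xh$, Euler's formula shows that $f=(xg+yh)/(d+1)$
satisfies $\partial_xf=g$ and $\partial_yf=h$.
\end{proof}

By (\ref{eq:perp}) and (\ref{eq:K}) we have $\partial^{-1}K_d=K_{d+1}$, so the
proposition gives $\dim\partial S=k=\dim S$. Since
$\partial S\subseteq K_{d-1}$, it follows that $\partial S=K_{d-1}$.

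\vskip2mm
\paragraph{\bf Step 3. Construction of the forms $f_i$.}
Consider a list of forms $f_i\in S^{d+b_i}U$, $i=1,\ldots,\ell$, with all
$b_i\geq0$. Let $\B_m$ be the family of their derivatives of degree $m$, that
is, of the forms $u^\alpha v^\beta f_i$ indexed by the triples
$(i,\alpha,\beta)$ with $\alpha,\beta\geq 0$ and $\alpha+\beta=\deg f_i-m$. The
form $f_i$ contributes $b_i$, $b_i+1$, $b_i+2$ members to $\B_{d+1}$, $\B_d$,
$\B_{d-1}$ respectively. Hence
\begin{equation}\label{eq:count}
|\B_{d+1}|+|\B_{d-1}|=2|\B_d|.
\end{equation}

\begin{definition}
The list is a {\em frame} of $T$ if $\B_d$ is a basis of $T$ modulo $K_d$ and
$\B_{d-1}$ is a basis of $\partial T$ modulo $K_{d-1}$.
\end{definition}

A frame has length $\ell=|\B_{d-1}|-|\B_d|=\dim\partial T-\dim T=r$. Up to
order, the frames are exactly the lists required in Theorem \ref{thm:1}. Indeed
$S=K_d$ and $\partial S=K_{d-1}$, and by Proposition \ref{prop:sylv} the secant
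condition says that the derivatives of $f_i$ of order $b_i+1$ are independent.
Those of order $b_i$ are then independent too, since $Ff_i=0$ implies
$uFf_i=0$. So the next proposition gives both $r\geq0$ and (\ref{eq:dec}).

\begin{prop}\label{prop:frame}
Every proper subspace $T\subset S^dU$ has a frame.
\end{prop}
\begin{proof}
We argue, for all $d$ at once, by induction on the least $n\geq0$ such that
$\partial^{-n}T=K_{d+n}$, which exists by (\ref{eq:stable}). If $n=0$ the empty
list is a frame. Otherwise take a frame of $T'=\partial^{-1}T$. Its derivatives
of degree $d$ are a basis of $\partial T'/K_d\subseteq T/K_d$. Complete them to
a basis of $T/K_d$ with some elements of $T$, and append these elements to the
list, each with $b_i=0$.

For the enlarged list, $\B_d$ is a basis of $T/K_d$ and $\B_{d+1}$ is still a
basis of $T'/K_{d+1}$. By differentiating the first basis we see that
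$\B_{d-1}$ spans $\partial T/K_{d-1}$. By (\ref{eq:count}) and Proposition
\ref{prop:count},
\[
|\B_{d-1}|=2(\dim T-k)-(\dim T'-k)=\dim\partial T-k.
\]
So $\B_{d-1}$ is a basis of $\partial T/K_{d-1}$.
\end{proof}

\paragraph{\bf Step 4. Uniqueness.}
Take any frame of $T$ and let $T'=\partial^{-1}T$. The members of $\B_{d+1}$
lie in $T'$. They are independent modulo $K_{d+1}$, because $\partial_x$ sends
them to distinct members of $\B_d$ and sends $K_{d+1}$ into $K_d$. By
(\ref{eq:count}) and Proposition \ref{prop:count} their number is $\dim T'-k$,
so they are a basis of $T'/K_{d+1}$. Consequently the degree $d$ derivatives of
the $f_i$ with $b_i\geq1$ span $\partial T'/K_d$, and they are independent
there because they belong to $\B_d$. Thus the $f_i$ with $b_i\geq1$ are a frame
of $T'$. Iterating, we get
\begin{equation}\label{eq:t}
t_n:=\dim\partial^{-n}T=k+|\B_{d+n}|=a+1+\sum_{i=1}^r(b_i+1-n)_+
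\qquad(n\geq0).
\end{equation}
So the number of indices $i$ with $b_i\geq n$ is $t_n-t_{n+1}$, which depends
only on $T$.

\vskip2mm
\paragraph{\bf Step 5. The types that occur.}
The conditions (\ref{eq:adm}) are necessary, since
$a+1+\sum(b_i+2)=\dim\partial T\leq d$. For the converse we use the monomial
spaces of \cite{AR1}. Put $c_0=a+1$ and $c_i=c_{i-1}+b_i+2$, so that
$c_r\leq d$, and set
\[
T=\langle x^{d-j}y^j\ |\ 0\leq j\leq c_r,\ j\neq c_0,\ldots,c_r\rangle,\qquad
f_i=x^{d-1-c_{i-1}}y^{c_i-1}.
\]
The space $T^\perp$ consists of multiples of $v^{c_0}$ and contains $v^d$ and
$u^{d-c_0}v^{c_0}$. Hence $H=v^{c_0}$, and $K_m$ is spanned by the monomials of
$y$-degree $j<c_0$. The monomial $f_i$ has degree $d+b_i$, and both its
exponents are at least $b_i+1$. So its derivatives of order $b_i$ are non zero
monomials of $y$-degrees $c_{i-1}<j<c_i$, and those of order $b_i+1$ are non
zero monomials of $y$-degrees $c_{i-1}\leq j<c_i$. The ranges for different $i$
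are disjoint, so $f_1,\ldots,f_r$ is a frame and $T$ has type
$(a,b_1,\ldots,b_r)$. Theorem \ref{thm:1} is proved.\qed

\section{The varieties of subspaces of a given type}
Let $\tau=(a,b_1,\ldots,b_r)$ satisfy (\ref{eq:adm}). Define $t_n$ by the right
hand side of (\ref{eq:t}) and put $e+1=t_0$. Let $G_\tau$ be the set of
subspaces of type $\tau$ in the Grassmannian $Gr(e+1,S^dU)$ of
$(e+1)$-dimensional subspaces. In \cite{AR1} the map $T\mapsto\partial^{-1}T$ is
used to prove that $G_\tau$ is rational. It gives irreducibility, smoothness and
the dimension as well.

\begin{thm}[cf.\ {\cite[Theorem 2]{AR1}}]\label{thm:2}
The set $G_\tau$ is a smooth, irreducible and rational locally closed
subvariety of the Grassmannian, of dimension
\[
a+1+\sum_{i=1}^r(d+b_i+1-t_{b_i})
=e+1+r(d-a-1)-\sum_{i=1}^r\sum_{b_j\geq b_i}(b_j-b_i+1).
\]
\end{thm}
\begin{proof}
The two expressions agree by (\ref{eq:t}). Since $b_i\leq d-2$ for every type,
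the type of $T$ is determined by the numbers $\dim\partial^{-n}T$ with
$n\leq d$. These are the coranks of the bundle maps
$R_n\otimes T^\perp\to R_{d+n}$. So $G_\tau$ is locally closed and, for its
reduced structure, $T\mapsto\partial^{-1}T$ is a morphism. We use induction on
$\sum(b_i+1)$, for all $d$ at once.

If $r=0$, then $G_\tau$ is the image of $\PP(R_k)$, $k=a+1$, under
$[H]\mapsto(R_{d-k}H)^\perp$. If $H'\in R_k$ and
$R_{d-k}H'\subseteq R_{d-k}H$, then $H$ divides $u^{d-k}H'$ and $v^{d-k}H'$, so
$H'\in\C H$. This shows that the map and its differential are injective. Hence
$G_\tau\cong\PP^{a+1}$.

If $r\geq1$, let $q$ be the number of positive $b_i$ and consider the type
$\tau'=(a,b_1-1,\ldots,b_q-1)$ in degree $d+1$. For $T'\in G_{\tau'}$ the space
$\partial T'$ has constant dimension $t_1+q=t_0-(r-q)$. So the pairs $(T',T)$
with $\partial T'\subseteq T\subseteq S^dU$ and $\dim T=t_0$ form a Zariski
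locally trivial bundle over $G_{\tau'}$, with fibre
$Gr(r-q,S^dU/\partial T')$. On this bundle $T'\subseteq\partial^{-1}T$, and
equality is an open condition. By (\ref{eq:t}) the morphism
$T\mapsto(\partial^{-1}T,T)$ identifies $G_\tau$ with this open set, which is
not empty by Theorem \ref{thm:1}. Hence $G_\tau$ is smooth, irreducible and
rational, and
\[
\dim G_\tau=\dim G_{\tau'}+(r-q)(d+1-t_0).
\]
In the first formula of the statement, $\dim G_{\tau'}$ accounts for $a+1$ and
for the terms with $b_i>0$. The second summand accounts for those with $b_i=0$.
\end{proof}

\section{Restricted tangent bundles}
A non degenerate map $\varphi:\PP^1\to\PP^s$ with
$\varphi^\ast\OO(1)=\OO(d)$ is given by a basis, up to a common scalar, of a
space $T^\perp\subseteq R_d$ of dimension $s+1$ without common zeros. In other
words, $\varphi$ is the projection of $C_d$ from a vertex $\PP(T)$ with $a=-1$.
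Put $\T=\varphi^\ast T_{\PP^s}$. As in \cite{AR1}, we compare (\ref{eq:t}) with
the cohomology of the Euler sequence. For the last assertion below see also
\cite{Ra}.

\begin{thm}[cf.\ {\cite[Theorem 3]{AR1}}]\label{thm:3}
The space $T$ has type $(-1,b_1,\ldots,b_r)$, with
$b_1\geq\cdots\geq b_r\geq0$, if and only if
\[
\T\cong\OO(d+1)^{s-r}\oplus\bigoplus_{i=1}^r\OO(d+2+b_i).
\]
The maps $\varphi$ with this splitting form a smooth, irreducible and rational
variety.
\end{thm}
\begin{proof}
By Grothendieck's theorem every vector bundle on $\PP^1$ is a sum of line
bundles, so we may write $\T=\bigoplus_{j=1}^s\OO(d+2+\beta_j)$. For $n\geq0$
consider the twisted dual Euler sequence
\[
0\to\bigoplus_j\OO(n-2-\beta_j)\to T^\perp\otimes\OO(n)\to\OO(d+n)\to0.
\]
For $n=0$ the right hand map is injective on global sections, so all
$\beta_j\geq-1$. For every $n\geq0$ the first cohomology of the kernel is
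$R_{d+n}/R_nT^\perp$. By (\ref{eq:perp}) and (\ref{eq:t}), for $T$ of type
$(-1,b_1,\ldots,b_r)$ this gives
\[
\sum_j(\beta_j+1-n)_+=t_n=\sum_i(b_i+1-n)_+ .
\]
Taking differences in $n$, we see that the non negative $\beta_j$ are exactly
the $b_i$. This proves the equivalence. The maps in question therefore form a
Zariski locally trivial $PGL(s+1)$-bundle over $G_\tau$, with
$\tau=(-1,b_1,\ldots,b_r)$, and Theorem \ref{thm:2} applies.
\end{proof}

\section{Concluding remarks}
The proof of Proposition \ref{prop:frame} is also a procedure for finding the
decomposition. For each $n=0,\ldots,d-2$ choose forms that give a basis of
\[
\partial^{-n}T\,/\,\partial(\partial^{-n-1}T).
\]
These are the $f_i$ with $b_i=n$. The choices for different $n$ are independent
of each other, and any choice satisfies (\ref{eq:dec}). Only linear systems have
to be solved, so the $f_i$ can be found over any subfield of $\C$ over which $T$
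is defined, without computing the points of $\PP(T)\cap C_d$.

\end{document}
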